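# Stable effective theory and rigorous universal relations for Fermi gases near $d$-wave and higher partial wave resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a ghost-free, Galilean invariant effective theory for a two-component Fermi gas near a resonance in any partial wave $\ell\ge2$. It reproduces the low energy phase shift exactly. Its Hamiltonian is a sum of squares, so it is stable for all particle numbers and resonance widths. With an atom-dimer repulsion, we prove that the momentum distribution of every state, in or out of equilibrium, follows the universal tail up to an error set by the energy. The bound is uniform in particle number and volume, and its scaling is optimal. Without the repulsion, we find all many-body ground states at resonance and on the bound side. Their momentum distribution is obtained exactly at every density, and their Raman spectrum with an error bound. The result shows that the known five-contact formula for the $d$-wave Raman spectrum needs a sixth contact.

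***Introduction.*** Pairs with nonzero angular momentum are central to unconventional superfluidity, and the $d$-wave resonances observed in cold atoms make such pairs tunable [1]. Near a resonance, short distance correlations are governed by contacts, as is well established for $s$- and $p$-wave interactions [2,3]. For the $d$-wave case, Zhang, Zhang and Yu built an effective field theory and used the operator product expansion to express the momentum and Raman tails through five contacts [4]. Contact matrices and short-range expansions are also available for general partial waves [5,6].

These higher partial wave relations rest on two-body matching or on a factorized wave function, with no bound on what is left out. Moreover, the theory of Ref. [4] has negative-norm fields and complex poles, so it does not supply a Hermitian many-body Hamiltonian. Hermitian models with a finite range avoid the ghosts [7,8], but models of this kind can bind trimers [9]. Stability for all particle numbers was recently proved for $s$-wave point interactions [10]. We know of no counterpart for $\ell\ge2$.

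In this work, we write down a stable Hamiltonian for every $\ell\ge2$ and derive its universal relations directly in the many-body problem. Our main result, Eq. (15), bounds the deviation of the momentum distribution from the contact tail in an arbitrary state. It also covers the ordinary two-channel model with a sufficiently repulsive atom-dimer potential. Positive parent Hamiltonians for BCS states were constructed in Ref. [11], and exact paired ground states are known in reduced pairing models [12]. Our construction shares the idea of Ref. [11], but it is Galilean invariant and its two-body sector is exactly the resonance model.

***Effective field theory.*** We set $\hbar=M=1$ and use a periodic cube of volume $V=L^3$. The operators $a_{i,\mathbf p}$ ($i=1,2$) annihilate fermionic atoms, and $b_{m,\mathbf P}$ ($|m|\le\ell$) annihilate bosonic dimers of positive norm. The corresponding fields are $\psi_i(\mathbf r)$ and $d_m(\mathbf r)$. With $N_a$ atoms and $N_b$ dimers, the conserved number is $N=N_a+2N_b$.

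Let $\mathcal Y_m(\mathbf k)=\sqrt{4\pi}\,k^\ell Y_{\ell m}(\hat{\mathbf k})$. For $\kappa\ge0$, define the four-component vector $K(\mathbf k)=(\mathbf k,\kappa)$ and

$$\phi_m(\mathbf k)=\frac{g\,\chi(k/\Lambda)\,\mathcal Y_m(\mathbf k)}{k^2+\kappa^2},\qquad u_m(\mathbf k)=K(\mathbf k)\,\phi_m(\mathbf k),\tag{1}$$

with $\phi_m(0)=0$. The form factor $\chi$ is real, smooth and radial. It equals 1 at the origin and vanishes for $k\ge\Lambda$. The dimensionless width $\gamma=g^2\Lambda^{2\ell-1}$ need not be small. By the product rule, uniformly in $\kappa$,

$$|\partial^j u_m(\mathbf k)|\le c_j\,g\,k^{\ell-1-j}.\tag{2}$$

For $\ell\ge2$, the second derivatives are therefore square integrable. Hence the Fourier transform $\hat u_m(\mathbf r)$ is bounded and integrable.

We introduce

$$Q_{i,\mathbf p}=K(\mathbf p)a_{i,\mathbf p}-X_{i,\mathbf p},\qquad X_{1,\mathbf p}=\frac1{\sqrt V}\sum_{m,\mathbf P}u_m\!\left(\mathbf p-\tfrac{\mathbf P}{2}\right)a^\dagger_{2,\mathbf P-\mathbf p}b_{m,\mathbf P}.\tag{3}$$

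The operator $X_{2,\mathbf p}$ is obtained by the replacement $a_2^\dagger\to-(-1)^\ell a_1^\dagger$. Our Hamiltonian is

$$H=\frac12\sum_{i,\mathbf p}Q^\dagger_{i,\mathbf p}\!\cdot Q_{i,\mathbf p}+\sum_{m,\mathbf P}\Big(\frac{P^2}4+\nu\Big)b^\dagger_{m,\mathbf P}b_{m,\mathbf P}+W-\frac{\kappa^2}2N,\tag{4}$$

with $\nu\ge0$. Here $W\ge0$ is any number-conserving interaction that is bounded at fixed $N$ and vanishes for $N\le2$. Stability is immediate. In every state,

$$\mathcal E\equiv\langle H+\kappa^2N/2\rangle\ge0,\tag{5}$$

and $\mathcal E$ bounds each of the three positive terms of Eq. (4).

To identify the model, put $\mathbf p=\mathbf P/2+\mathbf k$ and $\mathbf p'=\mathbf P/2-\mathbf k$. The cross terms of the two species combine through

$$K(\mathbf p)\cdot K(\mathbf k)+K(\mathbf p')\cdot K(-\mathbf k)=2(k^2+\kappa^2),$$

which is independent of $\mathbf P$. Normal ordering then gives $H=H_{\rm 2ch}+H_3+W$, where

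$$H_{\rm 2ch}=\sum\frac{p^2}2a^\dagger_{i,\mathbf p} a_{i,\mathbf p}+\sum\Big(\frac{P^2}4+\bar\nu\Big)b^\dagger_{m,\mathbf P} b_{m,\mathbf P}-\frac g{\sqrt V}\sum\big[\chi\,\mathcal Y_m(\mathbf k)\,a^\dagger_{1,\mathbf p}a^\dagger_{2,\mathbf p'}b_{m,\mathbf P}+h.c.\big]\tag{6}$$

is the ordinary two-channel model. Its bare detuning is $\bar\nu=\nu-\kappa^2+\nu_0$, with $\nu_0=\int|u_m|^2d^3k/(2\pi)^3$. In the box, $\nu_0$ stands for the corresponding lattice sum. The remaining term is a Galilean invariant atom-dimer exchange,

$$H_3=-\frac12\sum_{i,m,m'}\int d\mathbf x\,d\mathbf r\,d\mathbf r'\;\hat u_m^*(\mathbf r)\cdot\hat u_{m'}(\mathbf r')\;d_m^\dagger(\mathbf x-\tfrac{\mathbf r}2)\,\psi_i^\dagger(\mathbf x-\mathbf r')\,\psi_i(\mathbf x-\mathbf r)\,d_{m'}(\mathbf x-\tfrac{\mathbf r'}2).\tag{7}$$

A local potential can replace this exchange. For a function $U$, let $[U]$ denote the potential energy $\sum U(\mathbf r_{\rm atom}-\mathbf r_{\rm dimer})$, periodized in the box. Write $|\hat u|^2=\sum_m|\hat u_m|^2$. The Cauchy–Schwarz inequality applied to Eq. (7) gives

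$$\pm H_3\le\tfrac12[U],\qquad U(\mathbf r)=\int d\mathbf r'\,|\hat u(\mathbf r'/2-\mathbf r)|\,|\hat u(\mathbf r')|.\tag{8}$$

The function $U$ is bounded and integrable, with $\int U=O(\gamma/\Lambda)$.

Let $U_\lambda$ equal $\lambda\Lambda^2>0$ for $r<1/\Lambda$ and vanish elsewhere. Take any bounded, integrable potential $\mathcal V\ge U+U_\lambda$. We call $H_{\rm 2ch}+[\mathcal V]$ the *repulsive two-channel model*. It has the form (4), with

$$W=[\mathcal V]-H_3\ge\tfrac12[U]+[U_\lambda].$$

It is therefore stable at any width, and no cluster lies below the dimer threshold.

We next match the phase shift. For two atoms, $H_3$ and $W$ drop out. With $h(k)=g\chi(k/\Lambda)$, the inverse dimer propagator is

$$\mathcal G(z)=z-\bar\nu+\frac1{2\pi^2}\int_0^\Lambda dk\,\frac{h^2k^{2\ell+2}}{k^2-z}.\tag{9}$$

At $z=k^2+i0$, one has ${\rm Im}\,\mathcal G=h^2k^{2\ell+1}/4\pi$ and $\cot\delta_\ell=-{\rm Re}\,\mathcal G/{\rm Im}\,\mathcal G$. Since $\mathcal G(-\kappa^2)=-\nu$, the choice $\nu=0$ gives a dimer of energy $-\kappa^2$. The resonance is at $\kappa=\nu=0$, and the unbound side is $\kappa=0$, $\nu>0$.

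Consider any target $k^{2\ell+1}\cot\delta_\ell=-\mathcal P(k^2)$, where $\mathcal P(z)=\sum_{\alpha=0}^\ell z^\alpha/a_\alpha$ and $1/a_1>0$ if $1/a_0=0$. For $\ell=2$, the $a_\alpha$ are the parameters $D,v,R$ of Ref. [4]. The target can be reproduced exactly for $k\le\Lambda/2$ by the inversion familiar from separable potentials [13].

Define $\theta(E)\in(0,\pi)$ by $\cot\theta=\mathcal P(E)/E^{\ell+1/2}$ for $E\le\Lambda^2/4$. Continue it so that $\sqrt\theta$ goes smoothly to zero at $\Lambda^2$. Take $\kappa>0$ if $1/a_0>0$ (naturally, the shallow pole of the amplitude), and $\kappa=0$ otherwise. Set

$$\mathcal G(z)=(z+\kappa^2)\exp\Big[\frac1\pi\int_0^{\Lambda^2}\frac{\theta(E)\,dE}{E-z}\Big].\tag{10}$$

This function has phase $\theta$ on the cut and no poles, and it behaves as $z+O(1)$ at infinity. Cauchy's formula puts it in the form (9), with $h^2\ge0$ and $\nu=-\mathcal G(-\kappa^2)\ge0$.

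Near $z=0$, the ratio $\mathcal G/(\mathcal P+iz^{\ell+1/2})$ is real on the cut and has a positive limit, so it is analytic. It equals $h^2/4\pi$, which shows that $h$ is smooth. Thus no ghost is needed. The price is a finite $\Lambda$, which causality requires of a Hermitian theory [14].

***Contacts and exact ground states.*** We define the contact matrix and its associated tail by

$$C_{mm'}=\frac{g^2}{4\pi}\sum_{\mathbf P}\langle b^\dagger_{m,\mathbf P}b_{m',\mathbf P}\rangle,\qquad n_\infty(\mathbf p)=\frac{4\pi\chi^2(p/\Lambda)}{V}\sum_{m,m'}C_{mm'}\frac{\mathcal Y_m^*(\mathbf p)\mathcal Y_{m'}(\mathbf p)}{(p^2+\kappa^2)^2}.\tag{11}$$

For $\ell=2$, the trace $C$ is the contact $C_D$ of Ref. [4]. For $p\ll\Lambda$, the form factor drops out of $n_\infty$. We normalize the momentum distribution as $n_i(\mathbf p)=\langle a^\dagger_{i,\mathbf p}a_{i,\mathbf p}\rangle$, which is $(2\pi)^3$ times that of Ref. [4].

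For $W=0$ and $\nu=0$, the ground states can be found exactly. Let

$$S=\frac1{\sqrt V}\sum_{m,\mathbf P,\mathbf p}\phi_m(\mathbf p-\tfrac{\mathbf P}2)\,a^\dagger_{1,\mathbf p}a^\dagger_{2,\mathbf P-\mathbf p}b_{m,\mathbf P}.$$

At fixed $N$ this operator is nilpotent, so $e^S$ is invertible. It commutes with every $a^\dagger$ and every $b$. Therefore

$$e^{-S}Q_{1,\mathbf p}e^S=K(\mathbf p)a_{1,\mathbf p}+\frac1{\sqrt V}\sum_{m,\mathbf P}\big(\tfrac{\mathbf P}2,0\big)\,\phi_m(\mathbf p-\tfrac{\mathbf P}2)\,a^\dagger_{2,\mathbf P-\mathbf p}b_{m,\mathbf P},\tag{12}$$

and likewise for $Q_2$.

A state $e^S\Phi$ has $\mathcal E=0$ exactly when it is annihilated by every $\mathbf Pb_{m,\mathbf P}$ and every $Q_{i,\mathbf p}$. The first condition forces all dimers in $\Phi$ to have $\mathbf P=0$. By Eq. (12), the second then reads $K(\mathbf p)a_{i,\mathbf p}\Phi=0$.

The solutions are thus all states $\Phi$ made of dimers at rest, together with atoms at rest if $\kappa=0$. In particular, a balanced gas has ground state energy exactly $-\kappa^2N/2$.

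Take for $\Phi$ a coherent state with $b_{m,0}\Phi=\sqrt{V}\beta_m\Phi$. Then

$$\Psi=\prod_{\mathbf p}\big(1+\alpha_{\mathbf p}a^\dagger_{1,\mathbf p}a^\dagger_{2,-\mathbf p}\big)\Phi,\qquad\alpha_{\mathbf p}=\sum_m\beta_m\phi_m(\mathbf p),\tag{13}$$

and each fixed-$N$ component of $\Psi$ is a ground state. Since $|\alpha_{\mathbf p}|^2=n_\infty(\mathbf p)$, we obtain

$$n_i(\mathbf p)=\frac{n_\infty(\mathbf p)}{1+n_\infty(\mathbf p)}\tag{14}$$

at every momentum, density and width.

Removing a dimer from $\Psi$ changes the energy by $\kappa^2$, so the higher contacts of Ref. [4] are $C_v=-\kappa^2C$ and $C_R=\kappa^4C$. For $\ell=2$ and $\kappa\ll p\ll\Lambda$, the angular average of $n_\infty$ is

$$\frac{4\pi}{V}\Big(C+\frac{2C_v}{p^2}+\frac{3C_R}{p^4}+\dots\Big),$$

in agreement with Ref. [4]. Equation (14) sums this series and includes all orders in the density. For $d$ waves, the many-body correction $-n_\infty^2$ does not decay relative to the leading term in this range. Two-body matching cannot detect it.

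***Short distance expansion.*** We now allow any $\kappa,\nu\ge0$ and any $W\ge[U_\lambda]$. Let $w$ be a smooth real function with $|w|\le1$, supported in $1\le|\mathbf y|\le2$. We measure a distribution on the shell $p\sim q$ by

$$\mathcal N_q[n]=\Big[\sum_{\mathbf p}w^2(\mathbf p/q)\,(p^2+\kappa^2)\,n(\mathbf p)\Big]^{1/2}.$$

*For every state of finite energy, and for $2\pi/L\le q\le\Lambda$,*

$$\big|\,\mathcal N_q[n_i]-\mathcal N_q[n_\infty]\,\big|\le c\sqrt{\mathcal E}.\tag{15}$$

*The constant $c$ depends only on $\ell,\chi,w,\gamma$ and $\lambda$.*

The state need not be stationary, homogeneous or isotropic. Since $\mathcal E$ is conserved, Eq. (15) holds at all times with the instantaneous contact matrix.

We prove it for $i=1$; the other species is identical. Mixed states are covered by purification, so let the state be a vector $\Omega$. We write $\lesssim$ for inequalities up to constants of the kind just described.

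For a function $F_m(\mathbf P,\mathbf s)$, set

$$X[F]_{\mathbf p}=\frac1{\sqrt V}\sum_{m,\mathbf P}F_m(\mathbf P,\mathbf P-\mathbf p)\,a^\dagger_{2,\mathbf P-\mathbf p}b_{m,\mathbf P},\qquad\|X\|^2=\sum_{\mathbf p}\|X_{\mathbf p}\Omega\|^2 .$$

By Eq. (3), $wKa_1=wQ_1+X[F]$, where $F_m=w\big((\mathbf P-\mathbf s)/q\big)\,u_m(\mathbf P/2-\mathbf s)$. Since $\|Q_1\|^2\le2\mathcal E$, it suffices to compare $\|X[F]\|$ with $\mathcal N_q[n_\infty]$. We do this in three steps.

*(i) An operator bound.* Let $q'\ge2\pi/L$. Suppose that $G(\mathbf P,\mathbf s)$ vanishes unless $s\lesssim q'$, and that for each $\mathbf s$

$$\int d^3P\,\big(|G|^2+q'^4|\nabla^2_{\mathbf P}G|^2\big)\le A^2q'^3 .$$

Then, for any function $\mu(\mathbf P)$,

$$\|X[\mu G]\|\lesssim A\,q'^{3/2}\Big[\sum_{m,\mathbf P}|\mu(\mathbf P)|^2\langle b^\dagger_{m,\mathbf P}b_{m,\mathbf P}\rangle\Big]^{1/2}.\tag{16}$$

To see this, regard $\xi_m(\mathbf P)=\mu(\mathbf P) b_{m,\mathbf P}\Omega$ as the wave function of one particle, with values in Fock space. Denote its position and momentum operators by $\hat{\mathbf R}$ and $\hat{\mathbf P}$. Define

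$$a^\dagger(f;\mathbf R)=\frac1{\sqrt V}\sum_{\mathbf s}f(\mathbf s)e^{-i\mathbf s\cdot\mathbf R}a^\dagger_{2,\mathbf s}.$$

Because the atoms are fermions, this operator has norm $\|f\|=(V^{-1}\sum|f|^2)^{1/2}$, whatever the particle number.

Writing $G=\int d\mathbf y\,G_{\mathbf y}(\mathbf s)e^{i\mathbf y\cdot\mathbf P}$, we have

$$X[\mu G]\Omega=\sum_m\int d\mathbf y\,a^\dagger(G_{m,\mathbf y};\hat{\mathbf R})\,e^{i\mathbf y\cdot\hat{\mathbf P}}\xi_m .$$

Its norm is at most $\|\xi\|\sum_m\int d\mathbf y\,\|G_{m,\mathbf y}\|$. Apply Cauchy–Schwarz with the weight $1+q'^4y^4$, then Plancherel's theorem, and note that only $O(Vq'^3)$ values of $\mathbf s$ occur. The integral is then $\lesssim q'^{-3/2}(q'^3A^2q'^3)^{1/2}$, which proves Eq. (16).

*(ii) Removing the dimer momentum.* Let $f_m(\mathbf s)=F_m(0,\mathbf s)$. Choose a smooth radial function $0\le\vartheta\le1$, equal to 1 for $y\le1/4$ and to 0 for $y\ge1/2$. With $\vartheta_q=\vartheta(\mathbf P/q)$,

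$$F-f=\vartheta_q(F-f)-(1-\vartheta_q)f+(1-\vartheta_q)F .$$

We bound each term using $\sum P^2\langle b^\dagger b\rangle\le4\mathcal E$.

The first term is $\mathbf P\cdot\mathbf G$, with $\mathbf G=\vartheta_q\int_0^1dt\,(\nabla_{\mathbf P}F)(t\mathbf P,\mathbf s)$. On its support, the argument of $u$ has modulus between $3q/4$ and $9q/4$. By Eq. (2), Eq. (16) applies with $q'=q$ and $A\lesssim gq^{\ell-2}$. The contribution is $\lesssim gq^{\ell-1/2}\sqrt{\mathcal E}$.

The second term obeys the same bound, because $\|f_m\|\lesssim gq^{\ell+1/2}$ and $1-\vartheta_q\le4P/q$.

In the third term, write $1-\vartheta_q=\sum_{q'}(\vartheta_{2q'}-\vartheta_{q'})$ over $q'=q,2q,4q,\dots$. Since $F=0$ for $P>6\Lambda$, only $q'\le24\Lambda$ contributes. In each piece we replace $w(\mathbf p/q)$ by the larger cutoff $\vartheta(\mathbf p/8q')$, which can only increase the norm. We then use Eq. (16) with $\mu=P$ and

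$$G=P^{-1}(\vartheta_{2q'}-\vartheta_{q'})\,\vartheta\big((\mathbf P-\mathbf s)/8q'\big)\,u(\mathbf P/2-\mathbf s).$$

Equation (2) gives $A\lesssim gq'^{\ell-2}$; this is where $\ell\ge2$ is needed. Summing the geometric series $\sum gq'^{\ell-1/2}$ and adding the three terms, we find

$$\|X[F]-X[f]\|\lesssim g\Lambda^{\ell-1/2}\sqrt{\mathcal E}=\sqrt{\gamma\mathcal E}.\tag{17}$$

*(iii) Pauli blocking.* In position space, $X[f]=\sum_ma^\dagger(f_m;\mathbf R)d_m(\mathbf R)$. When we anticommute the atomic operators in $\|X[f]\|^2$, the contraction gives exactly $\mathcal N_q[n_\infty]^2$. Cauchy–Schwarz bounds the rest:

$$\big|\,\|X[f]\|^2-\mathcal N_q[n_\infty]^2\big|\le\sum_{m,m'}\int d\mathbf R\,\|a(f_m;\mathbf R)\,d_{m'}(\mathbf R)\Omega\|^2.\tag{18}$$

Let $\Pi_\rho(\mathbf R)$ project on configurations with at least one atom of species 2 within distance $\rho$ of $\mathbf R$. For $\rho\ge1/\Lambda$, a version of Dyson's lemma [15] gives

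$$\sum_m\int d\mathbf R\,\|\Pi_\rho(\mathbf R)\,d_m(\mathbf R)\Omega\|^2\lesssim\rho^3\Lambda\,\mathcal E.\tag{19}$$

To derive it, fix the atomic positions and divide the box into their Voronoi cells. Follow $\xi=d_m(\mathbf R)\Omega$ along a ray from one atom to the boundary of its cell. On this ray, let

$$e=\int\big(|\xi'|^2+\Lambda^2\,1_{r<1/\Lambda}|\xi|^2\big)r^2dr .$$

The region $r<1/\Lambda$ contributes at most $e/\Lambda^2$ to $\int|\xi|^2r^2dr$. If the ray is longer than $1/\Lambda$, it contains a point $r_1\in[1/2\Lambda,1/\Lambda]$ with $|\xi(r_1)|^2\le4\Lambda e$. For $r>r_1$, Cauchy–Schwarz gives $|\xi(r)-\xi(r_1)|^2\le2\Lambda e$. Hence $\int_{r<\rho}|\xi|^2r^2dr\lesssim\rho^3\Lambda e$.

Summing $e$ over rays, cells and configurations gives at most $(4+1/\lambda)\mathcal E$, by the dimer kinetic energy and $W\ge[U_\lambda]$. This proves Eq. (19).

The function $f_m$ is smooth on the scale $q$. The mode annihilated by $a(f_m;\mathbf R)$ is therefore $\lesssim gq^{\ell+2}(1+qr)^{-5}$ at distance $r$ from $\mathbf R$. Cut it into a central ball and shells, with outer radii $\rho_j=2^j/q$, $j\ge0$.

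The $j$th piece has norm $\lesssim gq^{\ell+1/2}2^{-7j/2}$, and its annihilation operator acts only on the range of $\Pi_{\rho_j}$. By Eq. (19), the square root of the right side of Eq. (18) is

$$\lesssim\sum_jgq^{\ell+1/2}2^{-7j/2}(\rho_j^3\Lambda\mathcal E)^{1/2}\lesssim(q/\Lambda)^{\ell-1}\sqrt{\gamma\mathcal E}.$$

Together with Eq. (17), this completes the proof of Eq. (15).

For radial $w$, $qL\gg1$ and $\kappa\lesssim q\ll\Lambda$, the quantity $\mathcal N_q[n_\infty]^2$ is of order $Cq^{2\ell+1}$. The universal tail is therefore guaranteed in the window

$$(\mathcal E/C)^{1/(2\ell+1)}\ll q\ll\Lambda .$$

For a $d$-wave gas with $\mathcal E\sim Nk_F^2$ and $C\sim Nv$, the lower edge is $(k_F^2/v)^{1/5}$.

The scaling in Eq. (15) cannot be improved. In the repulsive two-channel model, a state with no dimers and with free atoms placed in the shell has $n_\infty=0$ and $\mathcal N_q[n_1]^2\sim\mathcal E$. Mixing it into another state spoils the tail at an energy cost of order $Cq^{2\ell+1}$. For general states, the condition $q\gg k_F$ is thus insufficient.

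As an application, consider a balanced ground state of the repulsive two-channel model with $\nu=0$. Let the density satisfy $n=N/V\ll\Lambda^3$, with $N$ large. Constants may now also depend on $\Lambda\int\mathcal V$.

In the trial state $e^S(b_{0,0}^\dagger)^{N/2}|0\rangle$, all dimers are at rest, so $\langle[\mathcal V]\rangle=\langle N_aN_b\rangle\int\mathcal V/V$. Since $W\le\frac32[\mathcal V]$, the ground state has $\mathcal E\lesssim Nn/\Lambda$.

To bound its contact from below, we count atoms in three ranges.

- Below $2q_0$, the Pauli principle allows $\lesssim q_0^3V$ atoms.
- Between $2q_0$ and $\Lambda$, Eq. (15) summed over shells allows $\lesssim N_b+\mathcal E/q_0^2$.
- Above $\Lambda$, there are $\lesssim N_b+\mathcal E/\Lambda^2$. This follows from $Ka_i=Q_i+X_i$ and $\frac12\sum_i\|X_i\|^2=\langle\nu_0N_b+H_3\rangle\lesssim\Lambda^2N_b+\mathcal E$.

Taking $q_0$ to be a small multiple of $n^{1/3}$ gives $N_b\gtrsim N$, and hence $C\gtrsim g^2N$. For the shells considered above, the true ground state therefore satisfies

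$$\frac{\mathcal N_q[n_i]}{\mathcal N_q[n_\infty]}=1+O\Big[\Big(\frac n{\Lambda^3}\Big)^{1/2}\Big(\frac\Lambda q\Big)^{\ell+1/2}\Big],\tag{20}$$

uniformly in the thermodynamic limit.

***Short distance and time expansion.*** We return to the exact state (13), which we now normalize. Let $\mathcal K=H+\kappa^2N/2$. The Raman spectrum for transfer from state 2 to a noninteracting state is

$$I(\mathbf q,\omega)=\sum_{\mathbf p}\Big\langle a^\dagger_{2,\mathbf p}\,\delta\Big(\omega-\frac{(\mathbf p+\mathbf q)^2+\kappa^2}2-\mathcal K\Big)a_{2,\mathbf p}\Big\rangle.\tag{21}$$

Since $a_{2,-\mathbf p}\Psi=-\alpha_{\mathbf p}a^\dagger_{1,\mathbf p}\Psi$, we need the distribution of $\mathcal K$ in the state $a^\dagger_{1,\mathbf p}\Psi$. This state has squared norm $1/(1+n_\infty)$.

The conditions $Q_i\Psi=0$ give $\mathcal Ka^\dagger_{1,\mathbf p}\Psi=\frac12K\cdot Q^\dagger_{1,\mathbf p}\Psi$, with $K=K(\mathbf p)$. The unnormalized first moment is therefore $|K|^2/2$. The second is $\frac14\langle\{K\cdot Q_1,K\cdot Q_1^\dagger\}\rangle$.

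The quartic terms cancel in this anticommutator, and its expectation value is

$$|K|^4(1+n_\infty)+\frac1V\sum_{m,\mathbf s}|K\cdot u_m(\tfrac{\mathbf p-\mathbf s}2)|^2n_2(\mathbf s).$$

The mean and variance are thus

$$E_{\mathbf p}=\frac{p^2+\kappa^2}2\,[1+n_\infty(\mathbf p)],\qquad\sigma^2_{\mathbf p}=\frac{1+n_\infty(\mathbf p)}{4V}\sum_{m,\mathbf s}|K\cdot u_m(\tfrac{\mathbf p-\mathbf s}2)|^2n_2(\mathbf s)\le\frac{r_*n_a}2E_{\mathbf p}.\tag{22}$$

Here $n_a$ is the density of atoms of one species, and $r_*=\sup\sum_m|u_m|^2=O(\gamma/\Lambda)$. Both moments are even in $\mathbf p$.

Define $\omega_{\mathbf p}=[(\mathbf p+\mathbf q)^2+\kappa^2]/2+E_{\mathbf p}$, and let $J_0(\omega)$ be the sum of $n_2(\mathbf p)$ over $\omega_{\mathbf p}\le\omega$. By Chebyshev's inequality, the fraction of the weight of mode $\mathbf p$ lying farther than $tE_{\mathbf p}$ from $\omega_{\mathbf p}$ is at most $r_*n_a/2t^2E_{\mathbf p}$. Since $E_{\mathbf p}\le\omega_{\mathbf p}$, we obtain, for all $\mathbf q$, $\omega$ and $0<t<1$,

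$$J_0\Big(\frac\omega{1+t}\Big)-\frac B{t^2}\le\int_{-\infty}^\omega I(\mathbf q,\omega')\,d\omega'\le J_0\Big(\frac\omega{1-t}\Big)+\frac B{t^2},\qquad B=r_*n_a\sum_{\mathbf p}\frac{n_2(\mathbf p)}{p^2+\kappa^2}.\tag{23}$$

For the radio-frequency response ($\mathbf q=0$) of a dilute gas at a $d$-wave resonance, $B\lesssim n_aC$ and $J_0\sim C\omega^{3/2}$ for $\omega\ll\Lambda^2$. Optimizing $t$ gives a relative error $O(n_a^{1/3}/\sqrt\omega)$.

For every $\ell$, $B/C$ vanishes in the dilute limit, where also $\omega_{\mathbf p}\to(\mathbf p+\mathbf q/2)^2+q^2/4+\kappa^2$. We take $V\to\infty$ first and average over the orientation of $\beta_m$. The spectrum then converges, in the integrated sense of Eq. (23), to

$$I(\mathbf q,\omega)=\frac C{2\pi q}\int_{y_-}^{y_+}dy\,\frac{y^\ell\,\chi^2(\sqrt y/\Lambda)}{(y+\kappa^2)^2},\qquad y_\pm=\Big(\sqrt{\omega-\kappa^2-\tfrac{q^2}4}\pm\tfrac q2\Big)^2,\tag{24}$$

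with $I=0$ for $\omega<\kappa^2+q^2/4$. For $\ell=2$ and $\chi\to1$, the expansion in $\kappa^2$ reproduces the $C_D$, $C_v$ and $C_R$ terms of Ref. [4].

A Galilean boost to dimer momentum $\mathbf P$ gives another stationary state and replaces $\omega$ by $\omega-\mathbf q\cdot\mathbf P/2$. For $\ell=2$ and $\kappa=0$, averaging over the direction of $\mathbf P$ yields

$$\pi I=C\sqrt{\omega-\tfrac{q^2}4}-\frac{q^2C_{D,P}}{3(4\omega-q^2)^{3/2}}-\frac{q^4C_{D,PP}}{(4\omega-q^2)^{7/2}}+\dots,\tag{25}$$

where $C_{D,P}=(P^2/4)C$ and $C_{D,PP}=(P^2/4)^2C$.

The first two terms agree with Ref. [4], whose other three contacts vanish in this state. The third term is absent there. At fixed $q^2/\omega$ it scales as $\omega^{-3/2}$, the same order as the $C_R$ and $C_{v,P}$ terms that were kept. The Raman spectrum at this order therefore requires the sixth contact $C_{D,PP}$.

***Discussion.*** Writing the resonance model as a sum of squares gives stability at any width, exact many-body ground states, and a universal momentum tail with a controlled error. The Pauli principle enters through Eq. (16), which makes the error bound independent of the particle number.

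The results have definite limits. Equation (15) controls shell averages, and it does not resolve the subleading contacts of a general thermal state. Equations (14) and (23) are proved for $W=\nu=0$, and their density corrections may change with the atom-dimer force. At resonance, $H_3$ and $U$ inherit a power-law tail from the dimer wave function, and we have not shown that a strictly finite-range repulsion ensures stability. Deep molecular states and van der Waals tails are outside the model. Including them, and extending the Raman bound to general stationary states, remain open problems.
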